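\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\g}{\Gamma}
\newcommand{\cross}[1]{C(#1)\rtimes_r\Gamma}
\newcommand{\Cst}{\mathrm{C}^{\ast}}
\newcommand{\Sa}{{\mathcal S}_a}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\IB}{{\mathbb B}}
\title[Ergodic means and the ideal structure]
{Ergodic means and the ideal structure of reduced crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kawabe's theorem, which describes the intersection
property of a reduced crossed product $C(X)\rtimes_r\Gamma$ through the amenable
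subgroups of the stabilizers of $X$. The proof uses no injective envelope and no
boundary action. They are replaced by the mutual singularity of distinct ergodic
measures and by counting in a finite subset of $\Gamma$. When $X$ is a point, we
obtain a proof of Kennedy's criterion for $\mathrm{C}^*$-simplicity without the
Furstenberg boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a discrete group, not necessarily countable. Let $X$ be a
\emph{compact $\g$-space}, that is, a compact Hausdorff space on which $\g$ acts
by homeomorphisms. All ideals are closed and two-sided.

\begin{defn}
The space $X$ has the \emph{intersection property} if $0$ is the only ideal $I$
of $\cross{X}$ with $I\cap C(X)=0$.
\end{defn}

For an exact action, the ideals of $\cross{X}$ all come from $C(X)$ precisely
when every closed invariant subset of $X$ has this property (Sierakowski
\cite{sierakowski}). For amenable $\g$, the property amounts to topological
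freeness (Kawamura--Tomiyama \cite{kt}). For a one-point space it is
$\Cst$-simplicity of $\g$. Building on \cite{kk,bkko}, Kennedy \cite{kennedy}
showed that this holds if and only if every amenable subgroup has a net of
conjugates tending to $\{e\}$ in the Chabauty space $\Sub(\g)$.

Kawabe settled the general case. Write $\g_x$ for the stabilizer of $x$, put
\[
\Sa(X,\g)=\{(x,\Lambda)\in X\times\Sub(\g):
\Lambda\text{ is an amenable subgroup of }\g_x\},
\]
and let $p\colon\Sa(X,\g)\to X$ be the first projection. The group acts by
$g(x,\Lambda)=(gx,g\Lambda g^{-1})$.

\begin{thm}[Kawabe, {\cite[Theorem 5.2]{kawabe}}]\label{thmmain}
For a compact $\g$-space $X$, these two conditions are equivalent.
\begin{enumerate}
\item The intersection property holds for $X$.
\item Each closed invariant set $Y\subset\Sa(X,\g)$ with $p(Y)=X$ contains
$(x,\{e\})$ for all $x\in X$.
\end{enumerate}
\end{thm}

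This is the sharp form of the main theorem of \cite{kawabe}, which is stated
there as follows.

\begin{thm}[Kawabe, {\cite[Theorem 1.6]{kawabe}}]\label{thmres}
For a compact $\g$-space $X$, these two conditions are equivalent.
\begin{enumerate}
\item The intersection property holds for all closed invariant subsets of $X$.
\item Whenever $x\in X$ and $\Lambda\le\g_x$ is amenable, some net $(g_i)$ in
$\g$ satisfies $g_ix\to x$ and $g_i\Lambda g_i^{-1}\to\{e\}$.
\end{enumerate}
\end{thm}

We prove both theorems from textbook facts. The original proof passes to the
spectrum $\tilde X$ of Hamana's equivariant injective envelope \cite{hamana} of
$C(X)$. It applies Frol\'ik's theorem to the Stonean space $\tilde X$, transfers
the intersection property between $X$ and $\tilde X$, and relates it to freeness
of $\tilde X$ and to uniqueness of equivariant maps into $C(\tilde X)$. The later
versions for noncommutative systems (Kennedy--Schafhauser \cite{ks}) and for
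groupoids (Kennedy--Kim--Li--Raum--Ursu \cite{kklru}) also rest on injective
envelopes. When $X$ is a point, one can argue with strongly proximal actions
instead; see \cite{bkko,haagerup} and the argument of Caprace and Le Boudec in
\cite[\S4]{kennedy}. Every earlier proof that we know of uses one of these two
theories.

The proof given here uses neither. It has two steps.

The first step starts from an invariant compact convex set of states and finds
in it states supported on amenable subgroups. The set gives an equivariant
Markov operator on $\ell_\infty(\g\times X)$, and we take any ergodic mean $m$
of that operator. The stabilizer of $m$ is amenable. Every other element of $\g$
moves $m$ to a different ergodic mean, which is therefore singular to $m$, and
so the state attached to $m$ vanishes at that element. Applied to the states
which annihilate an ideal, this proves (ii)$\Rightarrow$(i) in
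Theorem~\ref{thmmain}.

The second step is a doubling argument. Fix $x\in X$ and a finite set
$F\subset\g\setminus\{e\}$. For $Y$ as in Theorem~\ref{thmmain}, let $c(Y)$ be
the least value of $|\Lambda\cap F|$ with $(x,\Lambda)\in Y$. Given the
intersection property, the first step produces another such set $Y'$ with
$c(Y')\ge 2c(Y)$. As $c$ is bounded by $|F|$, it must vanish, and this is
(i)$\Rightarrow$(ii).

We have not found these two arguments in the literature, but several of their
ingredients are borrowed. Invariant convex sets of states were used in this
subject by Haagerup \cite{haagerup} and Kennedy \cite{kennedy}, and testing
against $\sum_{s\in F}\lambda_s$ comes from \cite[Theorem 4.1]{kennedy}. The
states $\sigma_y$ below and their averages appear in \cite[\S5]{kawabe}. Our
Markov operator is given by the usual Poisson transform formula, which also
underlies \cite{hamana}. Stationary states for random walks on $\g$ were applied
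to $\Cst$-simplicity by Hartman and Kalantar \cite{hk}. That a state vanishes at
a group element which displaces its measure is a familiar principle; compare
\cite{bkko,haagerup,bc}. Lemma~\ref{lemerg} is classical ergodic theory. The
short deductions of Theorems~\ref{thmres} and~\ref{thmmin} from
Theorem~\ref{thmmain} follow \cite{kawabe}. The results of
\cite[\S\S7--9]{kawabe} on $\tilde X$ itself and on uniformly recurrent subgroups
are not treated here.

Section~\ref{pre} fixes notation. The first step occupies Section~\ref{erg}.
Section~\ref{main} contains the second step and the proofs of the two theorems.
In Section~\ref{min} we derive the simplicity criterion for minimal actions.

\section{Preliminaries}\label{pre}

The Chabauty topology on the set $\Sub(\g)$ of subgroups is that of pointwise
convergence of the indicator functions $1_\Lambda$. The space $\Sa(X,\g)$ is
closed in $X\times\Sub(\g)$, hence compact. Indeed, if $(x,\Lambda)$ is a limit
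of points $(x_i,\Lambda_i)$ of $\Sa(X,\g)$, then each finitely generated subgroup
of $\Lambda$ lies in $\Lambda_i$ eventually, so it is amenable and fixes $x$.
For a compact space $Y$, we identify the set $\cM(Y)$ of Radon probability
measures with the state space of $C(Y)$. Sets of states carry the weak$^*$
topology.

We realize $A=\cross{X}$ on $\ell_2(\g\times X)$ by
\[
f\delta_{(g,x)}=f(gx)\delta_{(g,x)},\qquad
\lambda_s\delta_{(g,x)}=\delta_{(sg,x)}\qquad(f\in C(X),\ s\in\g).
\]
Put $B=\IB(\ell_2(\g\times X))$, and let $D=\ell_\infty(\g\times X)\subset B$ be
the diagonal algebra. Each of $A$, $B$, $D$ contains $C(X)$, and $\g$ acts on
its states by $(s\phi)(b)=\phi(\lambda_s^*b\lambda_s)$.

\begin{defn}
A state $\phi$ on $A$, $B$ or $D$ \emph{lies over} $x\in X$ if $\phi(f)=f(x)$
for all $f\in C(X)$. A state $\phi$ on $A$ is \emph{supported on} a subgroup
$\Lambda$ if $\phi(\lambda_s)=0$ for all $s\notin\Lambda$.
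\end{defn}

If $\phi$ lies over $x$, then $g\phi$ lies over $gx$. If $\phi$ is supported on
$\Lambda$, then $g\phi$ is supported on $g\Lambda g^{-1}$.

A state $\phi$ on $A$ over $x$ satisfies $\phi(f\lambda_s)=f(x)\phi(\lambda_s)$,
by the Cauchy--Schwarz inequality and $\phi(|f-f(x)|^2)=0$. Hence the only state
over $x$ which is supported on $\{e\}$ is the vector state $\tau_x$ of
$\delta_{(e,x)}$. An ideal on which every $\tau_x$ vanishes is zero, because
\begin{equation}\label{eqfaith}
\|a\delta_{(g,x)}\|^2=\tau_x(\lambda_g^*a^*a\lambda_g)\qquad(a\in A).
\end{equation}

Every $y=(x,\Lambda)\in\Sa(X,\g)$ determines a state $\sigma_y$ on $A$ with
\begin{equation}\label{eqsigma}
\sigma_y(f\lambda_s)=f(x)1_\Lambda(s).
\end{equation}
To see this, take a F{\o}lner net $(E_i)$ in $\Lambda$. The vector state of
$|E_i|^{-1/2}1_{E_i\times\{x\}}$ takes the value $f(x)|sE_i\cap E_i|/|E_i|$ at
$f\lambda_s$, and this tends to $f(x)1_\Lambda(s)$. By \eqref{eqsigma}, the map
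$y\mapsto\sigma_y$ is continuous and equivariant.

\begin{defn}
A set $Y\subset\Sa(X,\g)$ is \emph{full} if it is closed and invariant and
$p(Y)=X$. A set $K$ of states on $A$ is \emph{full} if it is closed, convex and
invariant and contains a state over each point of $X$.
\end{defn}

\section{Ergodic means}\label{erg}

We begin by recalling why distinct ergodic measures are mutually singular.

\begin{lem}\label{lemerg}
Let $P\colon D\to D$ be a unital positive linear map, and let $M$ be the convex
set of states $m$ on $D$ with $m\circ P=m$. If $m$ and $m'$ are distinct extreme
points of $M$, then
\[
\inf\{m(1-d)+m'(d):d\in D,\ 0\le d\le1\}=0.
\]
\end{lem}

\begin{proof}
Let $\nu=m\wedge m'$ in the lattice of Radon measures on the spectrum of $D$. By
the standard formula for the minimum of two positive functionals, the infimum in
question is $\nu(1)$. Since $\nu\circ P$ lies below both $m$ and $m'$, we have
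$\nu\circ P\le\nu$. The two sides have the same mass, so $\nu\circ P=\nu$. Thus
$m=\nu+(m-\nu)$ is a sum of positive $P$-invariant functionals, and extremality
gives $\nu=\nu(1)m$. Likewise $\nu=\nu(1)m'$. Hence $\nu(1)=0$.
\end{proof}

The next proposition is used in both directions of Theorem~\ref{thmmain}.

\begin{prop}\label{propkey}
If $K$ is a full set of states on $A$, then
\[
Y(K)=\{(x,\Lambda)\in\Sa(X,\g):
\text{some $\phi\in K$ over $x$ is supported on $\Lambda$}\}
\]
is full.
\end{prop}

\begin{proof}
The set $Y(K)$ is invariant because $K$ is. If $(x_i,\Lambda_i)\to(x,\Lambda)$
and $\phi_i\in K$ lies over $x_i$ and is supported on $\Lambda_i$, then any
cluster point of $(\phi_i)$ lies over $x$ and is supported on $\Lambda$. So
$Y(K)$ is closed. It remains to find a point of $Y(K)$ above a given $x\in X$.

For each $z\in X$, choose a state in $K$ over $z$ and extend it to a state
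$\omega_z$ on $B$. Define
\[
P\colon B\to D,\qquad P(b)(g,z)=\omega_z(\lambda_g^*b\lambda_g).
\]
This map is unital and positive, commutes with conjugation by each $\lambda_s$,
and fixes $C(X)$ pointwise. Moreover,
\begin{equation}\label{eqK}
(m\circ P)|_A\in K\quad\text{for every state $m$ on $D$.}
\end{equation}
Indeed, evaluation at $(g,z)$ gives $g\omega_z|_A\in K$, and convex combinations
of evaluations are dense in the state space of $D$.

Let $M$ be the set of states $m$ on $D$ with $(m\circ P)|_D=m$. It is compact,
convex and $\g$-invariant. The states on $D$ over $x$ form a compact convex set,
which contains evaluation at $(e,x)$ and is preserved by the continuous affine
map $m\mapsto(m\circ P)|_D$. By the Markov--Kakutani theorem, this set meets
$M$. The intersection is a closed face of $M$, since evaluation at $x$ is a pure
state of $C(X)$. By the Krein--Milman theorem, $M$ therefore has an extreme
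point $m$ which lies over $x$. Put
\[
\Lambda=\{s\in\g:sm=m\},\qquad\omega=m\circ P.
\]
Then $\omega$ is a state on $B$ which extends $m$. In particular it lies over
$x$, and $\omega|_A\in K$ by \eqref{eqK}.

As $sm$ lies over $sx$, we have $\Lambda\le\g_x$. The action $s(g,z)=(sg,z)$ of
$\Lambda$ on $\g\times X$ is free, so there is a $\Lambda$-equivariant map
$\g\times X\to\Lambda$. It pushes $m$ forward to a left invariant mean on
$\Lambda$. Hence $\Lambda$ is amenable.

Finally, let $s\notin\Lambda$. For $d\in D$ with $0\le d\le1$, the
Cauchy--Schwarz inequality gives
\begin{align*}
|\omega(\lambda_s)|
&\le|\omega((1-d)\lambda_s)|+|\omega(d\lambda_s)|\\
&\le\omega((1-d)^2)^{1/2}+\omega(\lambda_s^*d^2\lambda_s)^{1/2}
\le m(1-d)^{1/2}+(sm)(d)^{1/2}.
\end{align*}
Since $m$ and $sm$ are distinct extreme points of $M$, Lemma~\ref{lemerg}
yields $\omega(\lambda_s)=0$. Thus $\omega|_A$ is supported on $\Lambda$, and
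$(x,\Lambda)\in Y(K)$.
\end{proof}

\section{Amenable subgroups and the intersection property}\label{main}

For a full set $Y\subset\Sa(X,\g)$ and $\mu\in\cM(Y)$, put
$\sigma_\mu=\int_Y\sigma_y\,d\mu(y)$. By \eqref{eqsigma},
\[
\sigma_\mu(\lambda_s)=\mu\{(z,\Lambda)\in Y:s\in\Lambda\},
\]
and $\sigma_\mu$ lies over $x$ if and only if $\mu$ is concentrated on
$p^{-1}(x)$.

\begin{lem}\label{lemhalf}
If $X$ has the intersection property and $Y\subset\Sa(X,\g)$ is full, then
\[
K(Y)=\{\sigma_\mu:\mu\in\cM(Y),\
\sigma_\mu(\lambda_s)\le\tfrac12\text{ for all }s\ne e\}
\]
is a full set of states.
\end{lem}

\begin{proof}
The map $\mu\mapsto\sigma_\mu$ is continuous, affine and equivariant, so $K(Y)$
is compact, convex and invariant. Given $x\in X$, we must find a state in $K(Y)$
over $x$.

Let $(\pi_Y,\cH)$ be the direct sum of the GNS representations of the states
$\sigma_y$, $y\in Y$. By \eqref{eqsigma}, the translates of the cyclic vectors
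form an orthonormal basis $(\xi_{y,g\Lambda})$ of $\cH$, indexed by
$y=(z,\Lambda)\in Y$ and $g\Lambda\in\g/\Lambda$, on which
\[
\pi_Y(f)\xi_{y,g\Lambda}=f(gz)\xi_{y,g\Lambda},\qquad
\pi_Y(\lambda_s)\xi_{y,g\Lambda}=\xi_{y,sg\Lambda}.
\]
Since $p(Y)=X$, the representation $\pi_Y$ is faithful on $C(X)$, and hence on
$A$ by the intersection property. So there is a state $\omega$ on $\IB(\cH)$
with $\omega\circ\pi_Y=\tau_x$.

Represent $C(Y)$ on $\cH$ by $\rho(h)\xi_{y,g\Lambda}=h(gy)\xi_{y,g\Lambda}$.
This is well defined because $\Lambda$ fixes $y=(z,\Lambda)$. Put
$\mu=\omega\circ\rho\in\cM(Y)$. As $\rho(f\circ p)=\pi_Y(f)$, the state
$\sigma_\mu$ lies over $x$.

Let $s\ne e$, and let $q$ be the image under $\rho$ of the indicator function of
the clopen set $\{(z,\Lambda)\in Y:s\in\Lambda\}$. Then $q$ is the projection
onto the closed span of the basis vectors fixed by the unitary
$u=\pi_Y(\lambda_s)$. Hence $u=q+(1-q)u(1-q)$, so that
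$\operatorname{Re}u\ge 2q-1$. Since $\omega(u)=\tau_x(\lambda_s)=0$, we get
$\sigma_\mu(\lambda_s)=\omega(q)\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Assume (ii), and let $I$ be an ideal of $A$ with $I\cap C(X)=0$. The set $K$ of
states vanishing on $I$ is closed, convex and invariant. It is full, because
$C(X)$ embeds in $A/I$ and so every point evaluation extends to a state on
$A/I$. By Proposition~\ref{propkey} and (ii), we have $(x,\{e\})\in Y(K)$ for
all $x$. This says that every $\tau_x$ belongs to $K$, so $I=0$ by
\eqref{eqfaith}.

Assume (i). Fix $x\in X$ and a finite set $F\subset\g\setminus\{e\}$. For each
full set $Y\subset\Sa(X,\g)$, put
\[
c(Y)=\min\{|\Lambda\cap F|:(x,\Lambda)\in Y\}.
\]
The set $Y'=Y(K(Y))$ is again full, by Lemma~\ref{lemhalf} and
Proposition~\ref{propkey}. If $(x,\Lambda')\in Y'$, then some
$\sigma_\mu\in K(Y)$ lies over $x$ and is supported on $\Lambda'$. The measure
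$\mu$ is concentrated on $Y\cap p^{-1}(x)$, so
\[
c(Y)\le\int_Y|\Lambda\cap F|\,d\mu(z,\Lambda)
=\sum_{s\in F}\sigma_\mu(\lambda_s)\le\tfrac12|\Lambda'\cap F|.
\]
Thus $c(Y')\ge2c(Y)$. Iterating gives $2^nc(Y)\le|F|$ for all $n$, so $c(Y)=0$.

Consequently a full set $Y$ contains, for every finite
$F\subset\g\setminus\{e\}$, a point $(x,\Lambda_F)$ with
$\Lambda_F\cap F=\emptyset$. These points converge to $(x,\{e\})$ as $F$
increases. Since $Y$ is closed, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmres}]
Condition (ii) says that the orbit closure of each $(x,\Lambda)\in\Sa(X,\g)$
contains $(x,\{e\})$.

Assume (i), and let $Y$ be the orbit closure of $(x,\Lambda)$. Then $Z=p(Y)$ is
a closed invariant subset of $X$, and $Y$ is full in $\Sa(Z,\g)$.
Theorem~\ref{thmmain} for $Z$ gives $(x,\{e\})\in Y$.

Assume (ii). Let $Z\subset X$ be closed and invariant, and let $Y$ be full in
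$\Sa(Z,\g)$. For each $x\in Z$, the set $Y$ contains some point $(x,\Lambda)$
together with its orbit closure, so it contains $(x,\{e\})$. By
Theorem~\ref{thmmain}, $Z$ has the intersection property.
\end{proof}

\begin{rem}
Lemma~\ref{lemhalf} uses the intersection property only to know that $\pi_Y$ is
faithful. So when condition (ii) of Theorem~\ref{thmmain} fails, the proof
exhibits an ideal. Choose $x$ and $F$ for which $c$ is not identically zero, and
a full set $Y$ maximizing $c$. Then $\ker\pi_Y$ is non-zero and meets $C(X)$
trivially.

It is not enough that $c(Y)>0$. Let $X$ be a point and $\g$ the alternating
group on four letters. Let $F$ consist of the three involutions and $Y$ of the
three subgroups of order two. Then $c(Y)=1$, but $\pi_Y$ is faithful (an example
of Shimada, see \cite[Example 9.2]{kawabe}). Here $Y'$ consists of the Klein
four-group and $\g$, and $c(Y')=3$.
\end{rem}

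\section{Minimal actions}\label{min}

For completeness we deduce the simplicity criterion. Its one-point case is
Kennedy's theorem.

\begin{thm}[Kawabe, {\cite[Theorem 1.7]{kawabe}}]\label{thmmin}
For a minimal compact $\g$-space $X$, these three conditions are equivalent.
\begin{enumerate}
\item The algebra $\cross{X}$ is simple.
\item For all $x\in X$, each amenable subgroup of $\g_x$ has a net of
$\g$-conjugates converging to $\{e\}$.
\item For some $x\in X$, each amenable subgroup of $\g_x$ has a net of
$\g$-conjugates converging to $\{e\}$.
\end{enumerate}
If $\g$ is countable, nets may be replaced by sequences.
\end{thm}

\begin{proof}
By minimality, every proper ideal of $\cross{X}$ meets $C(X)$ trivially, so (i)
is equivalent to the intersection property. Hence (i) implies (ii) by
Theorem~\ref{thmres}, and (ii) clearly implies (iii).

Let $x$ be as in (iii), and let $Y\subset\Sa(X,\g)$ be full. Take
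$(x,\Lambda)\in Y$ and a net with $g_i\Lambda g_i^{-1}\to\{e\}$. If $z$ is a
cluster point of $(g_ix)$, then $(z,\{e\})\in Y$. The orbit of $z$ is dense, so
$Y$ contains $(z',\{e\})$ for every $z'\in X$. Now (i) follows from
Theorem~\ref{thmmain}. The last assertion holds because $\Sub(\g)$ is metrizable
for countable $\g$.
\end{proof}

\end{document}
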